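\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\la{\langle}
\def\ra{\rangle}
\def\re{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the Depth of the Coulomb Hole in the Electron Gas at Low Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be the pair correlation function of a ground state of $N$ electrons in a
uniform background in two or three dimensions, and let $r_s$ be the Wigner--Seitz
radius. We prove that the probability of finding a second electron within a small
fixed fraction of the mean spacing from a given one lies between $\exp(-C\sqrt{r_s})$
and $\exp(-c\sqrt{r_s})$ for large $r_s$, with constants independent of $N$.
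The upper bound holds pointwise, and in particular for the on-top value $g(0)$.
For charged bosons we bound $g(0)$ from below as well.
\end{abstract}

\section{Introduction.}\label{intro}

Let $d=2$ or $d=3$, let $N\ge2$, and let $\beta_d$ be the volume of the unit ball in
$\RR^d$. Let $\TT:=\RR^d/(L\ZZ)^d$ be the torus of volume $L^d=N\beta_d$. For $x\in\TT$ we
write $|x|$ for the distance from $x$ to $0$. The periodic version of the Coulomb kernel
$1/|x|$ is
$$K(x):=L^{-d}\sum_{0\ne k\in(2\pi/L)\ZZ^d}\widehat K(k)e^{ik\cdot x},\qquad
\widehat K(k):=\begin{cases}2\pi|k|^{-1},&\text{if}\quad d=2,\\
4\pi|k|^{-2},&\text{if}\quad d=3.\end{cases}$$
With the Wigner--Seitz radius $r_s$ as the unit of length, and up to a factor and an
additive constant, the Hamiltonian of the {\bf electron gas} is
\begin{equation}\label{ham}
H:=-\frac{h^2}{2}\sum_{i=1}^N\Delta_i+V,\qquad V:=\sum_{i<j}K(x_i-x_j),\qquad h:=r_s^{-1/2}.
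\end{equation}
It acts on antisymmetric functions of $N$ particles (fermions) or on symmetric ones
(bosons), with any finite number of spin states. We write $E$ for its lowest eigenvalue,
and $\Psi$ for any normalized eigenfunction belonging to $E$. If $p$ is the probability
density of $x_1-x_2$ under $|\Psi|^2$, then
$$g(x):=\beta_d(N-1)p(x)$$
is the {\bf pair correlation function}, and
$$n(\delta):=\beta_d^{-1}\int_{|x|\le\delta}g(x)\,dx$$
is the mean number of particles within distance $\delta$ of a given one. The dip of $g$
around the origin is called the Coulomb hole, and $g(0)$ is called the on-top value, or
the contact probability. This number governs the tails of the momentum distribution and of
the structure factor \cite{hbz}, and it is an input in density functional
approximations \cite{gp}. When the particles are nuclei in dense stellar matter, it
determines the rate of fusion at zero temperature \cite{svh}, \cite{cdy}.

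At low density, that is, for large $r_s$, two particles can approach each other only by
tunneling. One therefore expects that for small fixed $\delta$,
\begin{equation}\label{goal}
\exp(-C\sqrt{r_s})\le n(\delta)\le\exp(-c\sqrt{r_s}),
\end{equation}
with positive constants that do not depend on $N$. Salpeter and Van Horn \cite{svh}
derived a law of this form for nuclei, by assuming a crystal and making a WKB
approximation. For electrons, the formulas in use disagree with one another.
Yasuhara's ladder approximation \cite{yas} gives a decay of $g(0)$ that is exponential in
$\sqrt{r_s}$. Overhauser's formula \cite{over} decays like $r_s^{-2}$, and the fit of
Gori-Giorgi and Perdew \cite{gp} is exponential in $r_s$; see also Qian \cite{qian}.
Hofmann, Barth, and Zwerger \cite{hbz} record the expectation that the contact vanishes
exponentially. The closest exact result is that of Leggett and Baym \cite{lb}, who bounded
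the tunneling probability of two deuterons in a metal from above in terms of measured
binding energies. We know of no proof of either inequality in (\ref{goal}) for the
electron gas. The usual semiclassical estimates and the unique continuation theorems for
many-body operators \cite{gar} concern a fixed number of particles.

In this paper, we prove (\ref{goal}) for every ground state, for both statistics and in
both dimensions (Theorem~\ref{main}). Nothing is assumed about crystallization. The upper
bound is pointwise and has an explicit exponent (Theorem~\ref{upper}). For $d=3$ it gives
$$g(0)\le C\,r_s^{7/2}\exp(-2.879\sqrt{r_s}),\qquad N\ge2,\quad r_s\ge1.$$
For bosons we also show that $g(0)\ge\exp(-C\sqrt{r_s})$ (Theorem~\ref{bosons}). For
fermions our lower bound concerns $n(\delta)$ only; $g(0)$ itself vanishes in a fully
polarized state.

As in \cite{lb}, we freeze two particles and bound the energy of the others from below.
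We then average over the positions of the frozen particles. For classical minimizers this
averaging is an argument of Lieb (see \cite{rs}), and Thoma \cite{thoma} developed it for
Gibbs measures. For $d=2$ it amounts to lifting a charge off the plane, a device that
Kuijlaars, Saff, and Sun \cite{kss} used to separate minimal energy points on spheres.
Agmon's method \cite{agmon} then gives the upper bound. The main step for the lower bound
is a Carleman estimate in $dN$ variables whose constants do not depend on $N$. Its weight
is convexified in H\"ormander's way \cite[Chapter VIII]{hor}. In Section~\ref{notation},
we fix the notation and collect some formulas for smeared Coulomb kernels.
Section~\ref{result} contains the theorems and their proofs.

\section{Notation and terminology.}\label{notation}

We always assume $r_s\ge1$, so that $0<h\le1$. Note that $L>2$. Integrals over $\TT^N$
include the sum over spins, $\|\cdot\|$ is the $L^2$ norm, and $\la v,Hv\ra$ is understood
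as a quadratic form on the Sobolev space $H^1$. Probability and expectation with respect to
$|\Psi|^2$ are denoted by $\PP$ and $\EE$. The potential $V$ is in the Kato class, so $\Psi$
and $g$ are continuous \cite{simon}. For $u$ in the domain of $H$ and a real Lipschitz
function $b$, integration by parts gives
\begin{equation}\label{ims}
\la bu,(H-E)bu\ra=\re\la b^2u,(H-E)u\ra+\frac{h^2}{2}\|u\nabla b\|^2 .
\end{equation}

If $L\ge4$, the balls of radius $2$ about those particles which have no neighbor within
distance $4$ are disjoint, so there are at most $N/2^d$ such particles. If $L<4$, there are
none. By symmetry,
\begin{equation}\label{count}
\PP\Big(\min_{j\ge2}|x_j-x_1|\le4\Big)\ge\frac34 .
\end{equation}

Let $\sigma$ be a radial probability measure on $\RR^d$ for which
$w_\sigma:=|\cdot|^{-1}-|\cdot|^{-1}*\sigma$ is nonnegative and integrable, and let
$W_\sigma(x):=\sum_{m\in\ZZ^d}w_\sigma(x+Lm)$. Comparing Fourier coefficients, we find
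\begin{equation}\label{smear}
K-K*\sigma=W_\sigma-\frac1{N\beta_d}\int_{\RR^d}w_\sigma .
\end{equation}
We need the following cases, in which $r=|x|$. For $d=3$, let $\sigma_t$ be the uniform
measure on the sphere of radius $t$. For $d=2$, let $\sigma_t$ have the Poisson density
$(t/2\pi)(r^2+t^2)^{-3/2}$. Then
\begin{equation}\label{sigma}
\begin{aligned}
w_{\sigma_t}&=(r^{-1}-t^{-1})_+,&\qquad\textstyle\int w_{\sigma_t}&=2\pi t^2/3&&(d=3),\\
w_{\sigma_t}&=r^{-1}-(r^2+t^2)^{-1/2},&\textstyle\int w_{\sigma_t}&=2\pi t&&(d=2).
\end{aligned}
\end{equation}
In both dimensions $W_{\sigma_t}(x)\ge|x|^{-1}-t^{-1}$.

Next, let $\chi$ be the density of $\sigma_1$ if $d=2$, and let $\chi:=e^{-r}/8\pi$ if
$d=3$. Its Fourier transform $\widehat\chi$ is $e^{-|k|}$, respectively $(1+|k|^2)^{-2}$, and
$|\nabla\chi|\le2\chi$. We abbreviate
$$w:=w_\chi,\qquad W:=W_\chi,\qquad J:=K*\chi .$$
For $d=3$ we have $w=e^{-r}(r^{-1}+\frac12)$. In both dimensions $0<w\le1/r$, $w'(r)<0$,
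$w(r)\to\infty$ as $r\to0$, and
\begin{equation}\label{deriv}
|\partial^\alpha w(x)|\le C_\alpha\,\frac{w(x)}{\min(1,|x|)^{|\alpha|}} .
\end{equation}
By summation, (\ref{deriv}) holds for $W$ too. The Fourier series of $J$ shows that $J$ and
$\nabla J$ are continuous and bounded independently of $N$. For $x\ne0$ we have
\begin{equation}\label{lap}
\Delta K(x)=\frac3N\quad(d=3),\qquad
\Delta K(x)=\sum_{m\in\ZZ^2}|x+Lm|^{-3}\le\frac{C\,W(x)}{\min(1,|x|)^2}\quad(d=2).
\end{equation}
Finally, we put
$$S_i:=\sum_{k:k\ne i}W(x_i-x_k),\qquad G_i:=\sum_{k:k\ne i}\nabla J(x_i-x_k).$$
Thus $S_i\ge0$ is the short range part of the potential at $x_i$, and $G_i$ is the gradient
of the long range part.

\section{Main Results and Proofs.}\label{result}

The letter $C$ stands for positive constants whose value may change from line to line.
They depend only on $d$ and, from Lemma~\ref{crowd} on, on $\delta$. They never depend on
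$N$, $h$, or $\Psi$.

For distinct $x,y\in\TT$, consider the operator
$$H(x,y):=-\frac{h^2}{2}\sum_{j\ge3}\Delta_j+V(x,y,x_3,\ldots,x_N)$$
on functions of $N-2$ particles with the given statistics. The two frozen particles are no
longer subject to the Pauli principle. The first lemma says that little energy is gained in
this way.

\begin{lemma}\label{freeze}
For all $x\ne y$ we have $H(x,y)\ge E-Ch$.
\end{lemma}

\begin{proof}
The lowest eigenvalue of $H(x,y)$ is the sum of $K(x-y)$ and a continuous function on
$\TT^2$. It therefore attains a minimum $\Lambda$. Fix a minimizing pair $(x,y)$ and a
normalized eigenfunction $\Theta$. We must show that $E\le\Lambda+Ch$.

We integrate the inequality $\la\Theta,H(x+z,y)\Theta\ra\ge\Lambda$ against $\chi(z)\,dz$,
and do the same with $y$ in place of $x$. By (\ref{smear}),
\begin{equation}\label{sparse}
\la\Theta,(S_1+S_2)\Theta\ra\le C_0,\qquad\text{where}\quad x_1=x,\ x_2=y,
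\end{equation}
and $C_0$ depends only on $d$. Fix $\eta\in(0,1/4)$ with $w(4\eta)\ge2C_0$, and let
$\varrho$ be the distance between the sets $\{x,y\}$ and $\{x_3,\ldots,x_N\}$. By
(\ref{sparse}), we have $|x-y|\ge4\eta$, and the event $\varrho<2\eta$ has probability at
most $1/2$ under $|\Theta|^2$.

Let $\theta:=\min\{1,(\varrho/\eta-1)_+\}$. This is a symmetric function of
$x_3,\ldots,x_N$, with $|\nabla\theta|\le1/\eta$ and $\|\theta\Theta\|^2\ge1/2$. By the
analogue of (\ref{ims}) for $H(x,y)$, the function
$\Theta':=\theta\Theta/\|\theta\Theta\|$ satisfies
$$\la\Theta',H(x,y)\Theta'\ra\le\Lambda+Ch^2,\qquad\la\Theta',(S_1+S_2)\Theta'\ra\le2C_0 .$$

Put $\varepsilon:=\eta\sqrt h/2$. Choose a smooth normalized radial function $f$, supported
in the ball of radius $\varepsilon$, with $\|\nabla f\|^2\le C\varepsilon^{-2}$. Consider
$$f(x_1-x)\,f(x_2-y)\,\Theta'(x_3,\ldots,x_N),$$
with any fixed spins for the first two particles. Its (anti)symmetrization is a sum of
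$N(N-1)$ terms with disjoint supports, so after normalization it has the same energy as the
product. The first two particles have kinetic energy at most $Ch^2\varepsilon^{-2}$.
Averaging a smooth function against $f^2$ increases its value at the center by at most
$C\varepsilon^2$ times the supremum of the positive part of its Laplacian on the ball.
All distances that occur here are at least $\eta/2$. Hence, by (\ref{lap}) and
(\ref{deriv}), spreading out the two particles increases the potential energy by at most
$$C\varepsilon^2\big(1+\la\Theta',(S_1+S_2)\Theta'\ra\big)\le C\varepsilon^2 .$$
Therefore $E\le\Lambda+C(h^2+h^2\varepsilon^{-2}+\varepsilon^2)\le\Lambda+Ch$.
\end{proof}

The next two lemmas are averages of Lemma~\ref{freeze}. We set
$$\mu_2:=2\sqrt2,\qquad\mu_3:=3\cdot2^{-4/3}.$$

\begin{lemma}\label{barrier}
For all $x\ne y$ we have $H(x,y)-E\ge|x-y|^{-1}-\mu_d-Ch$.
\end{lemma}

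\begin{proof}
Integrate $H(x+z,y-z)\ge E-Ch$ against $d\sigma_t(z)$. This replaces $K$ by $K*\sigma_{2t}$
in the interaction of the two frozen particles, and by $K*\sigma_t$ in their $2(N-2)$
interactions with the others. Since $W_{\sigma_t}\ge0$, formula (\ref{smear}) gives
$$H(x,y)-E+Ch\ge W_{\sigma_{2t}}(x-y)
-\frac1{N\beta_d}\Big(\int w_{\sigma_{2t}}+2(N-2)\int w_{\sigma_t}\Big).$$
By (\ref{sigma}), the subtracted term equals $t^2$ if $d=3$ and $4t$ if $d=2$. It remains
to use $W_{\sigma_{2t}}(x-y)\ge|x-y|^{-1}-(2t)^{-1}$, with $t=4^{-1/3}$ and $t=8^{-1/2}$,
respectively.
\end{proof}

\begin{lemma}\label{local}
Let $j\ge2$, and let $v\in H^1$ have the given statistics in the particles other than $1$
and $j$. Let $e$ be a measurable function of $(x_1,x_j)$ with values in the closed unit ball
of $\RR^d$. Then
$$\la v,(H-E)v\ra\ge\frac{h^2}{2}\big(\|\nabla_1v\|^2+\|\nabla_jv\|^2\big)
+\int\Big(\frac12S_j+\frac14\,e\cdot(G_j-G_1)-C\Big)|v|^2 .$$
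\end{lemma}

\begin{proof}
We may take $j=2$. Fix $x_1=x$ and $x_2=y$, so that $e$ is a constant vector. Since
$|\nabla\chi|\le2\chi$, the function $\chi_e:=\chi+\frac12e\cdot\nabla\chi$ is a probability
density, and
$$\int K(\,\cdot+z)\chi_e(z)\,dz=J-\tfrac12\,e\cdot\nabla J .$$
Integrating $H(x,y+z)\ge E-Ch$ against $\chi_e$ and using (\ref{smear}), we obtain
$$H(x,y)-E\ge S_2+\tfrac12\,e\cdot G_2-C .$$
In the same way, $H(x,y)-E\ge S_1-\frac12e\cdot G_1-C$. We take the mean of these two
inequalities, drop $S_1\ge0$, apply the result to $v(x,y,\cdot)$, and integrate over $x$
and $y$.
\end{proof}

The choice $v=\Psi$, $e=0$ gives, by symmetry,
\begin{equation}\label{apriori}
h^2\|\nabla_1\Psi\|^2+\EE S_1\le C,\qquad\text{and hence}\qquad\int_{|x|\le2}g\le C .
\end{equation}

\begin{theorem}\label{upper}
Let $I(r):=\int_r^{1/\mu_d}(t^{-1}-\mu_d)^{1/2}\,dt$. For all $N\ge2$ and $r_s\ge1$, every
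ground state satisfies
$$g(x)\le C\,r_s^{d+1/2}\exp\big(-2I(|x|)\sqrt{r_s}\big),\qquad|x|\le1/\mu_d .$$
In particular, $g(0)\le C\,r_s^{d+1/2}\exp(-\pi\sqrt{r_s/\mu_d})$.
\end{theorem}

\begin{proof}
By Lemma~\ref{barrier}, there is a number $\mu\in[\mu_d,\mu_d+Ch]$ such that
$H(x,y)-E\ge|x-y|^{-1}-\mu+h$. We use (\ref{ims}) with $u=\Psi$ and $b=f(x_1-x_2)$. This
shows that for Lipschitz functions $f$ on $\TT$,
\begin{equation}\label{agm}
\int_\TT\big(|x|^{-1}-\mu+h\big)f^2g\le h^2\int_\TT|\nabla f|^2g .
\end{equation}
Let $\psi(x):=\int_{|x|}^\infty(t^{-1}-\mu)_+^{1/2}\,dt$, and take
$f=\min\{1,(2-|x|)_+\}\,e^{\psi/h}$. (To make $f$ Lipschitz, first truncate $\psi$ just
below its maximum, and then pass to the limit.) For $|x|<1/\mu$ we have
$h^2|\nabla f|^2\le(|x|^{-1}-\mu)f^2$, and elsewhere $\psi=0$. Thus (\ref{agm}) and
(\ref{apriori}) yield
\begin{equation}\label{weighted}
\int_{|x|\le2}e^{2\psi/h}g\le C/h .
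\end{equation}

Next, let $f\ge0$ be smooth. From $\re\la f(x_1-x_2)\Psi,(H-E)\Psi\ra=0$ and
$H(x,y)-E\ge-\mu$ we get, after dropping a nonnegative kinetic term,
$$0\ge-\frac{h^2}2\int_\TT g\,\Delta f-\mu\int_\TT fg .$$
So $g(x)\cosh(\sqrt{2\mu}\,t/h)$ is subharmonic in $(x,t)$. It follows that $g(x)$ is at most
$C$ times the mean of $g$ over the ball of radius $h^2$ about $x$. On this ball
$\psi\ge\psi(x)-2h$. Moreover, $I(0)=\pi/(2\sqrt{\mu_d})$ and
$$I(|x|)-\psi(x)\le I(0)-\psi(0)=\frac\pi2\big(\mu_d^{-1/2}-\mu^{-1/2}\big)\le Ch .$$
Now (\ref{weighted}) gives $g(x)\le Ch^{-2d-1}e^{-2I(|x|)/h}$.
\end{proof}

We turn to lower bounds, and treat $g(0)$ for bosons first. In this case the spin factors
out, and $\Psi$ is the strictly positive ground state of $H$ on $L^2(\TT^N)$.

\begin{lemma}\label{field}
Let $G^*_i:=\sup_{|z|\le5}\big|\sum_{k:k\ne i}\nabla J(x_i+z-x_k)\big|$. For bosons,
$\EE G_1^*\le C$.
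\end{lemma}

\begin{proof}
Let $G(z):=\sum_{k=1}^N\nabla J(z-x_k)$. The function
$(1+|k|^2)^2|k|^2\widehat K(k)\widehat\chi(k)$ is bounded. Hence Parseval's identity and
(\ref{smear}) give
$$\|G\|^2_{H^2(\TT)}\le C\sum_{i,k=1}^NJ(x_i-x_k)\le C(2V+CN).$$
The constant trial function shows that $\EE V\le E\le0$. Divide $\TT$ into equal cubes $q$
of side between $1$ and $2$, and let $n_q$ be the number of particles in $q$. Then
$\sum_qn_q^2\le N+C\sum_iS_i$. By the Sobolev embedding of $H^2$ in $L^\infty$ on each cube,
$$\sum_iG_i^*\le CN+C\Big(\sum_qn_q^2\Big)^{1/2}\|G\|_{H^2(\TT)} .$$
The Cauchy--Schwarz inequality and (\ref{apriori}) bound the expectation of the right side
by $CN$.
\end{proof}

\begin{theorem}\label{bosons}
For bosons, $g(0)\ge\exp(-C\sqrt{r_s})$ for all $N\ge2$ and $r_s\ge1$.
\end{theorem}

\begin{proof}
Let $X_t=(x_1(t),\ldots,x_N(t))$ be the stationary ground state diffusion
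$dX=h^2\nabla\log\Psi\,dt+h\,dB$. Each $X_t$ has the law $\PP$. Given $X_0$, the law of the
path on $[0,1/h]$ has the density
$$\Psi(X_0)^{-1}\exp\Big(-\int_0^{1/h}(V(X_t)-E)\,dt\Big)\Psi(X_{1/h})$$
with respect to that of $X_0+hB_t$; see \cite{simon2}. Let $y\in H^1([0,1/h];\RR^d)$ with
$y(1/h)=0$, and write $X+y$ for the configuration in which only $x_1$ is shifted by $y$. We
express $\Psi(X_0+y(0))$ by the Feynman--Kac formula and make the Cameron--Martin shift by
$y(t)-y(0)$. The result is
$$\frac{\Psi(X_0+y(0))}{\Psi(X_0)}=\EE\big[e^{-Y}\mid X_0\big],$$
where
$$Y:=\frac1{h^2}\int_0^{1/h}\dot y\cdot dx_1+\frac1{2h^2}\int_0^{1/h}|\dot y|^2\,dt
+\int_0^{1/h}\big(V(X_t+y)-V(X_t)\big)\,dt .$$

Let $\mathcal A$ be the event in (\ref{count}). For $X_0\in\mathcal A$, let $y_0$ be a
shortest vector from $x_1(0)$ to another particle, and put $X_0^*:=X_0+y_0$. Let $\xi$ be
independent of the diffusion and uniform in the unit ball. We choose
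$$y(t):=(1-ht)y_0+\ell(ht)\xi,\qquad\ell(s):=\big(s(1-s)\big)^{2/3}.$$
Then $|y|\le5$ and $|\dot y(t)|\le h(4+|\ell'(ht)|)$.

We estimate the expectation on $\{X_0\in\mathcal A\}$ of each term of $Y$. The martingale
part of the first term has mean zero given $X_0$ and $\xi$. By stationarity and
(\ref{apriori}), its drift part contributes at most
$C\,\EE|\nabla_1\log\Psi|\le C/h$. The second term is at most $C/h$, since $\ell'\in L^2$.
For the third, $w\le1/r$ and (\ref{deriv}) imply that the mean of $w(z+y(t))$ over $\xi$ is
at most $Cw(z)/\ell(ht)$ for all $z\in\RR^d$. As $K-W-J$ is constant, the mean of
$V(X_t+y)-V(X_t)$ over $\xi$ is at most
$$C\,S_1(X_t)/\ell(ht)+5\,G_1^*(X_t).$$
Since $1/\ell\in L^1$, it follows from (\ref{apriori}) and Lemma~\ref{field} that the third
term also contributes at most $C/h$.

By (\ref{count}) and two applications of Jensen's inequality,
$$\int_{\mathcal A}\Psi(X^*)^2\,dX\ge
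\PP(\mathcal A)\exp\big(-2\,\EE[Y\mid X_0\in\mathcal A]\big)\ge e^{-C/h}.$$
Summing over the index of the nearest neighbor and integrating first in $x_1$, we see that
the left side is at most $4^d\beta_d(N-1)p(0)=4^dg(0)$.
\end{proof}

This argument depends on the positivity of $\Psi$. From now on the statistics is again
arbitrary, and we use unique continuation across the level sets of the function
$$S:=S_1=\sum_{j\ge2}a_j,\qquad a_j:=W(x_j-x_1).$$
Fix $\delta\in(0,1)$, and put $s_0:=w(4)/3$. By (\ref{count}),
\begin{equation}\label{start}
\PP(S\ge3s_0)\ge3/4 .
\end{equation}
Since $w$ is decreasing and integrable, there are $M_0$ and $R$, depending only on $d$ and
$\delta$, such that every $\delta$-separated set $Z\subset\{z\in\RR^d:|z|\ge\delta\}$
satisfies
\begin{equation}\label{packing}
\sum_{z\in Z}w(z)\le M_0,\qquad\sum_{z\in Z,\ |z|>R}w(z)\le s_0/2 .
\end{equation}
Let $M:=M_0+3s_0$, and define the events
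$$\Omega:=\Big\{\min_{j\ge2}|x_j-x_1|\le R\Big\},\qquad
\mathcal B:=\{S\ge M\}\cup\big(\{S\ge s_0\}\setminus\Omega\big).$$

\begin{lemma}\label{crowd}
We have $\PP(\mathcal B)\le C\,n(\delta)$.
\end{lemma}

\begin{proof}
Let $\gamma_j=1$ if another particle lies within distance $\delta$ of $x_j$, and let
$\gamma_j=0$ otherwise. Then $\EE\gamma_1\le n(\delta)$. The lifts to $\RR^d$ of the points
$x_j-x_1$ with $j\ge2$ and $\gamma_j=0$ form a set to which (\ref{packing}) applies.
Consequently, $\sum_{j\ge2}\gamma_ja_j\ge s_0/2$ on $\mathcal B$. Exchanging the labels $1$
and $j$, we obtain
\begin{align*}
\PP(\mathcal B)&\le\EE\gamma_1+\frac2{s_0}\sum_{j\ge2}\EE\big[(1-\gamma_1)\gamma_ja_j\big]\\
&=\EE\gamma_1+\frac2{s_0}\,\EE\Big[\gamma_1\sum_{j\ge2}(1-\gamma_j)a_j\Big]
\le\Big(1+\frac{2M_0}{s_0}\Big)n(\delta).\qedhere
\end{align*}
\end{proof}

In what follows, $\nabla$ and $\Delta$ applied to a function on $\TT^N$ refer to all $dN$
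variables, and $Q:=|\nabla S|^2$.

\begin{lemma}\label{calculus}
On the set $\{S\le M+2\}$ the following hold.
\begin{itemize}
\item[\rm(a)] We have $|\partial^\alpha W(x_j-x_1)|\le Ca_j$ for $|\alpha|\le4$. The sum of
the absolute values of all partial derivatives of $S$ of order at most four is bounded by
$C$.
\item[\rm(b)] For $\xi=(\xi_1,\ldots,\xi_N)\in\mathbb C^{dN}$, we have
$|\nabla^2S(\xi,\bar\xi)|\le C\sum_{j\ge2}a_j(|\xi_1|^2+|\xi_j|^2)$.
\item[\rm(c)] $\nabla S\cdot\nabla V\le\sum_{j\ge2}\nabla W(x_j-x_1)\cdot(G_j-G_1)
+C\sum_{j\ge2}a_jS_j+C$.
\item[\rm(d)] There are $q_0>0$ and $N_0$, depending only on $d$ and $\delta$, such that
$Q\ge q_0$ on $\Omega$ when $N\ge N_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $w(r)\to\infty$ as $r\to0$, there is $\delta_1\in(0,1)$, depending only on $d$ and
$M$, with $|x_j-x_1|\ge\delta_1$ for all $j\ge2$. Then (a) and (b) follow from
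(\ref{deriv}) and $\sum_{j\ge2}a_j\le M+2$.

For (c), we use that $K-J-W$ is constant, and write
$$\nabla S\cdot\nabla V=\sum_i\nabla_iS\cdot G_i
+\sum_{i<k}(\nabla_iS-\nabla_kS)\cdot\nabla W(x_i-x_k).$$
The first sum is the first term in (c). With $a_1:=1$, we have
$$|\nabla_iS-\nabla_kS|\le C(a_i+a_k)\min(1,|x_i-x_k|).$$
Indeed, if $|x_i-x_k|\ge\delta_1/2$, this follows from (a). Otherwise $i,k\ge2$, and we apply
the mean value theorem to $\nabla W$ on the segment from $x_i-x_1$ to $x_k-x_1$, where
$|\nabla^2W|\le Ca_i$ by (\ref{deriv}). Using (\ref{deriv}) once more, we bound the second
sum by
$$C\sum_{i<k}(a_i+a_k)W(x_i-x_k)=C\Big(S+\sum_{j\ge2}a_jS_j\Big).$$

For (d), note that $Q\ge|\nabla W(x_j-x_1)|^2$ for each $j\ge2$. On $\{0<|x|\le R\}$, the
function $|\nabla w|$ is bounded away from zero, and $\nabla W-\nabla w\to0$ uniformly as
$L\to\infty$.
\end{proof}

For parameters $\kappa,\lambda\ge1$, let $\phi$ be a smooth function with
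$\phi(s)=\lambda e^{\kappa s}$ for $s\le M+2$, which is constant for $s\ge M+3$. Then
$F:=\phi(S)$ is smooth on $\TT^N$. We also fix a smooth function $\zeta$ with values in
$[0,1]$, supported in $[s_0,M+1]$ and equal to $1$ on $[2s_0,M]$. The next lemma is the
Carleman estimate.

\begin{lemma}\label{carleman}
There are $\kappa$ and $\lambda_0$, depending only on $d$ and $\delta$, such that for
$\lambda\ge\lambda_0$ and $N\ge N_0$, the function $u:=e^{F/h}\zeta(S)\Psi$ satisfies
$$\|u\|^2\le h^{-1}\big\|e^{F/h}(H-E)(\zeta(S)\Psi)\big\|^2
+C_\lambda\int_{\TT^N\setminus\Omega}|u|^2,$$
where $C_\lambda$ depends only on $d$, $\delta$, and $\lambda$.
\end{lemma}

\begin{proof}
In this proof the constants $C$ and $C_1$ do not depend on $\kappa$ or $\lambda$. We have
$e^{F/h}(H-E)e^{-F/h}=A+hD$, where
$$A:=H-E-\tfrac12|\nabla F|^2,\qquad D:=\nabla F\cdot\nabla+\tfrac12\Delta F .$$
Therefore
\begin{equation}\label{square}
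\|(A+hD)u\|^2\ge\|Au\|^2+2h\re\la Au,Du\ra ,
\end{equation}
and integration by parts gives
\begin{equation}\label{comm}
\begin{aligned}
2\re\la Au,Du\ra={}&h^2\int\nabla^2F(\nabla u,\nabla\bar u)\\
&+\int\Big(\nabla^2F(\nabla F,\nabla F)-\nabla F\cdot\nabla V
-\frac{h^2}4\Delta^2F\Big)|u|^2 .
\end{aligned}
\end{equation}
To justify (\ref{comm}) for the singular potential $V$, replace the singularity $1/|x|$ of
$K$ by $(|x|^2+\varepsilon^2)^{-1/2}$, using a fixed cutoff near $0$. Call the resulting
potential and operator $V_\varepsilon$ and $H_\varepsilon$. For a large constant $t$, the
functions $u_\varepsilon:=(H_\varepsilon+t)^{-1}(H+t)u$ lie in $H^2$ and satisfy the
corresponding identity. As $\varepsilon\to0$ with $N$ fixed, $u_\varepsilon\to u$ in $H^1$
and $H_\varepsilon u_\varepsilon\to Hu$ in $L^2$. The smooth function
$\nabla_iF-\nabla_kF$ vanishes where $x_i=x_k$, so $\nabla F\cdot\nabla V_\varepsilon$ is
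dominated by a multiple of the form bounded function $\sum_{i<k}|x_i-x_k|^{-1}$. Hence we
may pass to the limit.

Put $\tau:=\kappa\lambda e^{\kappa S}$. On the support of $u$ we have $\nabla F=\tau\nabla S$
and $\nabla^2F=\tau(\nabla^2S+\kappa\nabla S\otimes\nabla S)$. Lemma~\ref{calculus}(a) gives
$$\nabla^2F(\nabla F,\nabla F)\ge\tau^3(\kappa Q^2-CQ),\qquad|\Delta^2F|\le C\kappa^3\tau .$$
Since $\nabla^2F\ge\tau\nabla^2S$, we obtain
\begin{equation}\label{lower}
2\re\la Au,Du\ra\ge\int\big(\tau^3(\kappa Q^2-CQ)-C\kappa^3\tau\big)|u|^2-\mathcal R,
\end{equation}
where
$$\mathcal R:=\int\tau\big(-h^2\nabla^2S(\nabla u,\nabla\bar u)
+(\nabla S\cdot\nabla V)|u|^2\big).$$

We bound $\mathcal R$ by applying Lemma~\ref{local} to one pair at a time. For $j\ge2$, let
$$b_j:=(\tau a_j)^{1/2},\qquad T_j:=h^2\big(|\nabla_1u|^2+|\nabla_ju|^2\big),\qquad
e_j:=\frac{4\nabla W(x_j-x_1)}{C_1a_j},$$
and redefine $e_j$ as $0$ where $a_j>M+2$. By Lemma~\ref{calculus}(a)--(c), we can choose
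$C_1$ so large that $|e_j|\le1$ and
$$\mathcal R\le C_1\sum_{j\ge2}\int b_j^2\Big[\frac14T_j
+\Big(\frac12S_j+\frac14\,e_j\cdot(G_j-G_1)\Big)|u|^2\Big]+C\int\tau|u|^2 .$$
The vector $e_j$ depends only on $(x_1,x_j)$, and $b_ju$ has the given statistics in the
other particles. On the support of $u$ we have $|\nabla b_j|\le C\kappa b_j$, and thus
$$\frac{h^2}2\big(|\nabla_1(b_ju)|^2+|\nabla_j(b_ju)|^2\big)
\ge\frac14b_j^2T_j-C\kappa^2b_j^2|u|^2 .$$
We now use Lemma~\ref{local} with $v=b_ju$, and then (\ref{ims}). Since
$\sum_{j\ge2}b_j^2=\tau S$ and $H-E=A+\frac12\tau^2Q$ on the support of $u$, we get
\begin{align*}
\mathcal R&\le C_1\sum_{j\ge2}\la b_ju,(H-E)b_ju\ra+C\kappa^2\int\tau|u|^2\\
&\le C_1\re\la\tau Su,(H-E)u\ra+C\kappa^2\int\tau|u|^2\\
&\le C\|\tau u\|\,\|Au\|+C\int(\tau^3Q+\kappa^2\tau)|u|^2 .
\end{align*}

We insert this in (\ref{lower}) and (\ref{square}), and absorb the product
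$Ch\|\tau u\|\,\|Au\|$ with the help of $\|Au\|^2$. This yields
$$h^{-1}\|(A+hD)u\|^2\ge\int\big(\tau^3(\kappa Q^2-CQ)-C\tau^2-C\kappa^3\tau\big)|u|^2 .$$
Choose $\kappa$ so that $\kappa Q^2-CQ\ge2$ whenever $Q\ge q_0$. Then choose $\lambda_0\ge1$
so that $\tau^3\ge C\tau^2+C\kappa^3\tau$ whenever $\tau\ge\lambda_0$. By
Lemma~\ref{calculus}(d), the coefficient of $|u|^2$ is at least $1$ on $\Omega$. On the rest
of the support of $u$ it is bounded below in terms of $d$, $\delta$, and $\lambda$. The
lemma follows.
\end{proof}

\begin{theorem}\label{main}
Let $d\in\{2,3\}$ and $0<\delta<1/\mu_d$. There are $C$ and $N_0$, depending only on $d$ and
$\delta$, such that for all $N\ge N_0$ and $r_s\ge1$, every fermionic or bosonic ground state
of {\rm(\ref{ham})} satisfies
$$\exp(-C\sqrt{r_s})\le n(\delta)\le C\,r_s^{d+1/2}\exp\big(-2I(\delta)\sqrt{r_s}\big).$$
In particular, {\rm(\ref{goal})} holds for all large $r_s$, uniformly in $N\ge N_0$.
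\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{upper}. For the lower bound, we start from
$$(H-E)(\zeta(S)\Psi)=-h^2\zeta'(S)\nabla S\cdot\nabla\Psi
-\frac{h^2}2\big(\zeta''(S)Q+\zeta'(S)\Delta S\big)\Psi .$$
This vanishes unless $S$ lies in $[s_0,2s_0]$ or in $[M,M+1]$. Let $U$ be either of these
intervals, and let $\eta$ be the smooth function that equals $\zeta'$ on $U$ and $0$
elsewhere. We apply Lemma~\ref{local} with $e=0$ to $v=a_j^{1/2}\eta(S)\Psi$, evaluate its
left side by (\ref{ims}), and sum over $j$. This gives
$$h^2\int\eta(S)^2\sum_{j\ge2}a_j\big(|\nabla_1\Psi|^2+|\nabla_j\Psi|^2\big)
\le C\,\PP(S\in U).$$
By Lemma~\ref{calculus}(a) and the Cauchy--Schwarz inequality, $|\nabla S\cdot\nabla\Psi|^2$
is at most $C$ times the sum under the integral sign. Hence
$$\int_{\{S\in U\}}\big|(H-E)(\zeta(S)\Psi)\big|^2\le C_2h^2\,\PP(S\in U),$$
where $C_2$ does not depend on $\lambda$. Both $\{M\le S\le M+1\}$ and the part of the
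support of $u$ outside $\Omega$ lie in $\mathcal B$. Lemma~\ref{carleman} therefore gives
$$e^{2\phi(3s_0)/h}\,\PP(3s_0\le S\le M)\le C_2e^{2\phi(2s_0)/h}
+(C_2+C_\lambda)e^{2\phi(M+1)/h}\,\PP(\mathcal B).$$
Fix $\lambda\ge\lambda_0$ so large that $C_2e^{2\phi(2s_0)-2\phi(3s_0)}\le1/4$. By
(\ref{start}), the probability on the left is at least $3/4-\PP(\mathcal B)$. Since $h\le1$,
we conclude that
$$\frac34-\PP(\mathcal B)\le\frac14+e^{C/h}\,\PP(\mathcal B).$$
Thus $\PP(\mathcal B)\ge e^{-C/h}$, and Lemma~\ref{crowd} completes the proof.
\end{proof}

Our results determine the order of the exponent but not its constant, and we have not shown
that $r_s^{-1/2}\log n(\delta)$ converges. The constants in the lower bounds are effective
but very large. In the upper bound for $g(0)$, the coefficient $\pi/\sqrt{\mu_d}$ is about
$2.879$ for $d=3$ and $1.868$ for $d=2$. The number $\mu_3\approx1.191$ bounds the amount by
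which the surrounding particles can lower the Coulomb barrier. It may be compared with the
value
$$\frac9{10}\big(2^{5/3}-2\big)\approx1.057$$
that Salpeter's ion sphere model predicts for this lowering at contact. For that model and
for Monte Carlo values of $g(0)$, see \cite{cdy}.

\end{document}
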